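\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Frob}{\mathrm{Frob}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A singular K3 surface and the square of a Jacobi sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sch\"utt's theorem on the newforms of the
elliptic K3 surface with configuration [1,1,1,12,3*] and of its cubic
twists. One substitution reduces the point count to the square of a
cubic Jacobi sum. The same model gives the zeta-function and the
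conjectures of Tate and Shioda for all reductions of the surface.
\end{abstract}

\section{Introduction}

Let $X/\Q$ be the extremal elliptic K3 surface with configuration
[1,1,1,12,3*] studied by Sch\"utt in \cite{S1}. He showed that $X$
belongs to the CM newform of weight 3 and level 27, and that cubic
twists of $X$ belong to the corresponding twists of this form. His
proof starts from Livn\'e's modularity theorem \cite{L}. A
classification of CM-forms \cite{S2} then leaves three candidates,
which are distinguished by a point count. The twists need a separate
argument with a second elliptic fibration.

We shall instead compute the trace of Frobenius directly, for all good
primes and all twists at once. Section \ref{s:cover} writes the surface
as a triple cover of $\PP^1\times\PP^1$ in which the variables
separate. Section \ref{s:new} counts its points. These two sections
are the whole proof of the theorem. They use neither Livn\'e's theorem
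nor the classification, and they require no analysis of singular fibres
and no numerical data. The triple cover is classical over $\mathbb C$
(see Remark \ref{r:credit}), and the method of counting is that of
Gauss and Weil \cite{W}. Our contribution is to combine the two on an
integral model which keeps track of the twist.

The remaining sections recover the results of \cite{S1} on the
conjectures of Tate and Shioda. The two extra divisor classes come from
a singular point in characteristic 3, and from the graph of Frobenius
in characteristic $p\equiv 2 \bmod 3$.

\section{The triple cover}
\label{s:cover}

Let $d$ be a non-zero integer. As in \cite{S1}, let $X^{(d)}/\Q$ be the
elliptic K3 surface with Weierstrass equation
\begin{equation}\label{eq:X}
y^2+d^2s^2\,xy=x\,(x+s)^2,
\end{equation}
and put $X=X^{(1)}$. We work over $\Z[1/d]$. Let $U$ be the open part
of (\ref{eq:X}) where $sx(x+s)$ is invertible. By (\ref{eq:X}), $y$ is
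also invertible on $U$.

\begin{Lemma}\label{l:sub}
The substitution
\[
t=\frac xs,\qquad u=\frac{d^2s^2x}{y},\qquad w=\frac{d\,x(x+s)}{y}
\]
identifies $U$ with the open part $w\neq0$ of the surface
\begin{equation}\label{eq:S}
w^3=d\;t(t+1)\;u(u+1).
\end{equation}
\end{Lemma}

\begin{proof}
The substitution is an isomorphism between the open sets
$sxy(x+s)\neq 0$ and $t(t+1)uw\neq0$ of affine 3-space, with inverse
$s=(t+1)u/(dw)$, $x=st$, $y=d^2s^2x/u$. Divided by $y^2$, equation
(\ref{eq:X}) reads
\[
1+u=\frac{x(x+s)^2}{y^2}=\frac{w^3}{d\,t(t+1)\,u}.\qedhere
\]
\end{proof}

We homogenize (\ref{eq:S}) to a triple cover of $\PP^1\times\PP^1$,
with $w$ of bidegree $(1,1)$:
\[
S:\quad w^3=d\;t_0t_1(t_0+t_1)\;u_0u_1(u_0+u_1).
\]
On each of the four standard charts, $S$ has equation (\ref{eq:S}). The
branch divisor consists of the six lines $t=0,-1,\infty$ and
$u=0,-1,\infty$. Outside characteristic 3, the Jacobian criterion shows
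that $S$ is singular only above the nine crossings of these lines.

At a crossing, $a=t(t+1)$ and $b=d\,u(u+1)$ are \'etale coordinates,
since $2t+1$ and $2u+1$ take the values $\pm1$ there. Thus $S$ has the
$A_2$ singularity $ab=w^3$. Over any base ring, the blow-up of
$ab=w^3$ at the origin is covered by three affine planes, with
coordinates
\begin{equation}\label{eq:charts}
(a,\,w/a),\qquad (a/w,\,b/w),\qquad (w/b,\,b).
\end{equation}
Its exceptional divisor is the pair of lines $ab=0$ in $\PP^2$. Let
$\tilde S$ be the blow-up of $S$ along the nine singular sections.

\begin{Lemma}\label{l:model}
$\tilde S$ is a smooth projective model of $X^{(d)}$ over $\Z[1/3d]$.
The N\'eron-Severi group $NS(X^{(d)})$ over $\overline\Q$ has rank 20,
and the Galois action on it is trivial.
\end{Lemma}

\begin{proof}
We have just checked smoothness. The Segre embedding presents $S$ as a
complete intersection of a quadric and a cubic in $\PP^4$. Its
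singularities are rational double points, so the fibres of $\tilde S$
over $\Z[1/3d]$ are K3 surfaces. A birational map of K3 surfaces is an
isomorphism, so the generic fibre is $X^{(d)}$ by Lemma \ref{l:sub}.

The pull-backs of the two rulings and the 18 exceptional lines are
defined over $\Q$. They span a lattice
\[
N\cong\begin{pmatrix}0&3\\3&0\end{pmatrix}\oplus A_2(-1)^{9},
\qquad\text{where } A_2=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\]
Its rank is $20=h^{1,1}$, so $N$ has finite index in the torsion-free
group $NS(X^{(d)})$.
\end{proof}

\begin{Remark}\label{r:credit}
Over $\mathbb C$, the surface $S$ is the quotient $(E\times E)/\mu_3$
with $j(E)=0$ of Shioda and Inose \cite[Lem.~5.1]{SI}. Utsumi
\cite[\S6]{U} gives a change of variables from the model
$w^3=(y_1^2-1)(y_2^2-1)$ of this quotient to a Weierstrass equation
with configuration [1,1,1,12,3*]. Lemma \ref{l:sub} is a version of it
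which includes $d$ and is valid in characteristic 2. The function $t$
is the parameter of the second fibration in \cite[\S8]{S1}.
\end{Remark}

\section{The newform and its twists}
\label{s:new}

Let $\omega$ be a primitive cube root of unity. Every ideal of
$\Z[\omega]$ prime to 3 has a unique generator $\alpha\equiv1\bmod 3$.
The rule $\psi((\alpha))=\alpha^2$ defines the Hecke character of
conductor 3 and $\infty$-type 2. By the theorem of Hecke and Shimura
(recalled in \cite[\S1]{S2}), $L(\psi,s)$ is the $L$-series of a
newform $f$ of weight 3 and level 27. These are the $\psi_f$ and $f$ of
\cite{S1}. We write
\[
\psi_d=\psi\otimes\left(\frac d\cdot\right)_3
\]
for the primitive character obtained by twisting with the cubic residue
symbol.

We regard the transcendental lattice $T_{X^{(d)}}$ as a Galois
representation, namely the orthogonal complement of the divisor classes
in $H^2_{\text{\'et}}(X^{(d)}_{\overline\Q},\Q_\ell)$. Throughout,
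$\Frob_p$ is the geometric Frobenius. The Euler factor at $p$ is taken
on the inertia invariants, with $\ell\neq p$.

\begin{Theorem}[Sch\"utt {\cite[Prop.~3.1, Thm.~8.1]{S1}}]\label{t:main}
For every $d\neq0$,
\[
L(T_{X^{(d)}},s)=L(\psi_d,s),
\]
including the bad Euler factors. In particular, $L(T_X,s)=L(f,s)$.
\end{Theorem}

We first count points. For a cubic character $\chi$ of a finite field,
extended by $\chi(0)=0$, put
\[
J=\sum_t\chi(t)\chi(t+1).
\]
Since $\chi(-1)=1$, this is the Jacobi sum $J(\chi,\chi)$.

\begin{Lemma}\label{l:count}
Let $q$ be a prime power coprime to $d$. Then
$\#\tilde S(\F_q)=1+20q+q^2+c_q$, where
\[
c_q=\begin{cases}
\chi(d)J^2+\overline{\chi(d)J^2}, & q\equiv1\bmod 3,\
   \chi \text{ of order 3 on }\F_q^*,\\
0, & q\not\equiv 1\bmod 3.
\end{cases}
\]
\end{Lemma}

\begin{proof}
If $q\not\equiv1\bmod3$, cubing is bijective, so $S$ has one rational
point above each rational point of $\PP^1\times\PP^1$. If
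$q\equiv1\bmod 3$, an element $z\in\F_q$ has $1+\chi(z)+\bar\chi(z)$
cube roots. There is one point above each point with $t=\infty$ or
$u=\infty$, since these lie on the branch divisor, and
\[
\sum_{t,u\in\F_q}\chi\bigl(d\,t(t+1)\,u(u+1)\bigr)=\chi(d)J^2.
\]
In both cases $\#S(\F_q)=(q+1)^2+c_q$. Each of the nine blow-ups adds
$2q$ points.
\end{proof}

The value of $J$ is classical \cite[Ch.~9, \S4]{IR}. We recall the
argument, since it fixes the root of unity in the theorem.

\begin{Lemma}\label{l:J}
Let $\p=(\pi)$ have prime norm $p\equiv1\bmod3$, where
$\pi\equiv1\bmod 3$. For $\chi=\left(\frac\cdot\p\right)_3$ on $\F_p$,
we have $J=-\pi$.
\end{Lemma}

\begin{proof}
As $\chi$ and $\chi^2$ are non-trivial, $|J|^2=p$
\cite[Ch.~8, \S3]{IR}. A polynomial of degree less than $p-1$ sums to
zero over $\F_p$, so $J\equiv\sum_t(t^2+t)^{(p-1)/3}\equiv0\bmod\p$.
Hence $J$ generates $\p$. Every term of
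\[
\sum_{t\neq0,-1}(\chi(t)-1)(\chi(t+1)-1)=J+p
\]
is divisible by $(1-\omega)^2=-3\omega$. Thus $-J\equiv1\bmod3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $p\nmid3d\ell$. By Lemma \ref{l:model}, the prime $p$ is good and
the divisor classes contribute $20p$ to the trace on $H^2$. The
Lefschetz formula and Lemmas \ref{l:count} and \ref{l:J} give
\[
\mathrm{tr}\,(\Frob_p\mid T_{X^{(d)}})=c_p=
\begin{cases}
\psi_d(\p)+\psi_d(\bar\p), & p=\p\bar\p \text{ split},\\
0, & p \text{ inert}.
\end{cases}
\]
Here we used $\chi(d)J^2=\left(\frac d\p\right)_3\pi^2=\psi_d(\p)$ and
its complex conjugate. These are the traces of the $\ell$-adic
representation induced from $\psi_d$, whose $L$-series is
$L(\psi_d,s)$. The induced representation is irreducible, because
$\psi_d(\p)$ and $\psi_d(\bar\p)$ generate different ideals and are
therefore distinct. By the theorems of Chebotarev and Brauer-Nesbitt,
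it is isomorphic to $T_{X^{(d)}}$ over $\overline\Q_\ell$. Hence all
Euler factors agree.
\end{proof}

As in \cite{S1}, the factor of $\zeta(X,s)$ at 3 is defined by counting
points on the singular reduction $X_3$. This is the Weierstrass model
over $\F_3$ in which only the singularities above $s=0,\infty$ are
resolved.

\begin{Corollary}\label{c:zeta}
Up to the Euler factors at the primes dividing $3d$,
\[
\zeta(X^{(d)},s)=\zeta(s)\,\zeta(s-1)^{20}\,L(\psi_d,s)\,\zeta(s-2).
\]
For $d=1$, the equality holds at every prime.
\end{Corollary}

\begin{proof}
At $p\nmid3d$, apply Lemma \ref{l:model} and Theorem \ref{t:main}. For
$d=1$, Lemma \ref{l:3} below identifies $X_3$ with
$\tilde S\otimes\F_3$. By Lemma \ref{l:count}, it has $1+20q+q^2$
points for every $q=3^r$. This is the claim, since $\psi$ is ramified
at 3 and so has Euler factor 1.
\end{proof}

\begin{Remark}
Shioda and Inose \cite{SI} express the zeta-function of a singular K3
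surface by Hecke characters after extending the ground field, which
loses the twist. Livn\'e, Sch\"utt and Yui \cite{LSY} use Jacobi sums
for a list of K3 surfaces with non-symplectic automorphisms, by
covering them with Fermat surfaces. Over $\mathbb C$, our surface is
their case $k=3$, the one which that construction leaves out.
\end{Remark}

\section{The conjectures of Tate and Shioda}
\label{s:conj}

From now on $d=1$. Let $X/\F_p$ be the minimal resolution of the
Weierstrass model over $\F_p$. For $p\neq3$, this relatively minimal
elliptic surface is birational to the K3 surface $\tilde S\otimes\F_p$,
and hence isomorphic to it. For $p=3$, we shall see in Lemma \ref{l:3}
that one further point, lying in $U$, has to be resolved.

The zero section and the components of the fibres $I_3^*$ and $I_{12}$
of $X$, above $s=0$ and $\infty$, span a lattice $V$ of rank 20 and
discriminant $-48$. The lattice $N$ has discriminant $-3^{11}$. Hence
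the discriminant of $NS(X)$ divides 3. As $T_X$ is even and positive
definite of rank two, this forces
\[
T_X\cong A_2.
\]
Moreover, $V$ and $N$ have coprime indices in $NS(X)$. So $NS(X)=V+N$
is generated by curves outside $U$, and reduction of these curves embeds
it into $NS(X/\overline\F_p)$ for every $p$. Let $T_p$ be the orthogonal
complement of the image. In any characteristic, the curves outside $U$
are the 18 exceptional lines and the six curves above the branch lines,
and they span $N\otimes\Q$. Thus $T_p=N^\bot$, whether we reduce
$\tilde S$ or the elliptic model.

Tate's conjecture \cite{T} asserts that the Picard number
$\rho(X/\F_q)$ equals the multiplicity of $q$ as an eigenvalue of
Frobenius on $H^2$. Shioda's conjecture \cite[Conj.~4.1]{Sh} asserts
that $T_p\cong T_X(-m)$ for some $m>0$ whenever
$\rho(X/\overline\F_p)=22$.

\begin{Proposition}\label{p:conj}
Both conjectures hold for $X$ at every prime $p$. For $q=p^r$,
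\[
\rho(X/\F_q)=\begin{cases}
20, & p\equiv1\bmod3,\\
21, & p\not\equiv1\bmod3,\ r\text{ odd},\\
22, & p\not\equiv1\bmod3,\ r\text{ even}.
\end{cases}
\]
Furthermore, $T_3\cong T_X(-1)$, and $T_p\cong T_X(-p)$ for
$p\equiv2\bmod3$.
\end{Proposition}

If $p\equiv1\bmod3$, Theorem \ref{t:main} shows that the eigenvalues on
the complement of $N$ are $\pi^{2r}$ and $\bar\pi^{2r}$. Neither equals
$q$, so $N$ accounts for the full multiplicity of $q$. This proves the
first case.

For the other primes, the next two sections show that $T_p$ is the
stated lattice of rank two, and that $\Frob_p$ acts on it with
eigenvalues $1$ and $-1$. Then divisors span $H^2$, and the remaining
assertions follow.

\begin{Remark}
The cases $p=2,3$ are due to Sch\"utt \cite{S1}, who treats $p=2$ with
explicit sections and the height pairing. For $p>3$, the Picard numbers
were obtained from known cases of the Tate conjecture (see \cite{S1}
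and \cite[\S2]{S3}), and the genus of $T_p$ is given by Shimada
\cite[Thm.~2]{Sm}. We do not use these results.
\end{Remark}

\section[$X/\F_3$]{$\boldsymbol{X/\F_3}$}

In characteristic 3, the triple cover is inseparable and acquires a
tenth singular point. Such covers were studied by Shimada and Zhang
\cite{SZ}.

\begin{Lemma}\label{l:3}
The surface $\tilde S\otimes\F_3$ has a single singularity, of type
$A_2$ and lying in $U$. It is isomorphic to $X_3$, and its minimal
resolution is $X/\F_3$. The two exceptional curves $\Theta_1,\Theta_2$
are interchanged by $\Frob_3$.
\end{Lemma}

\begin{proof}
A singular point of (\ref{eq:S}) satisfies
$(2t+1)u(u+1)=t(t+1)(2u+1)=0$. Apart from the crossings, this leaves
$t=u=w=1$. With $t=1+\xi$ and $u=1+\eta$, the equation becomes
\[
(1-\eta^2)\,\xi^2+\eta^2+(w-1)^3=0.
\]
This is an $A_2$ singularity. Its exceptional curves correspond to the
factors of $\xi^2+\eta^2$, which are conjugate over $\F_3$. As in Lemma
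\ref{l:model}, the resolution is a K3 surface, and by Lemma \ref{l:sub}
it is $X/\F_3$.

The surface $X_3$ also contains $U$, and it is smooth outside $U$.
Indeed, for $s\neq0,\infty$, the points outside $U$ are the origin of
the fibre and the points $(0,0)$, $(-s,0)$, $(-s,s^3)$, all of which
are smooth on the cubic (\ref{eq:X}). Hence both $X_3$ and
$\tilde S\otimes\F_3$ arise from $X/\F_3$ by contracting $\Theta_1$ and
$\Theta_2$.
\end{proof}

The curves $\Theta_1,\Theta_2$ lie above $U$, so they span a sublattice
$A_2(-1)$ of $T_3$. Since $T_3$ has rank at most two and the
discriminant 3 is square-free, this sublattice is all of $T_3$.
Frobenius has eigenvalue $\pm1$ on $\Theta_1\pm\Theta_2$. This proves
Proposition \ref{p:conj} for $p=3$.

\section[$X/\F_2$ and the other inert primes]
{$\boldsymbol{X/\F_2}$ and the other inert primes}

Let $p\equiv2\bmod3$, and fix a primitive cube root of unity
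$\omega\in\F_{p^2}$. On a product of curves, the graph of Frobenius is
a familiar source of extra divisors. In characteristic 2, Katsura and
Kond\=o \cite{KK} obtain rational curves on the present surface from
curves on $E\times E$. We can work directly on $\PP^1\times\PP^1$.

Along the graph $u=t^p$, equation (\ref{eq:S}) reads
$w^3=(t(t+1))^{p+1}$. Its preimage therefore splits into three curves
\[
C_i:\quad u=t^p,\qquad w=\omega^i\,\bigl(t(t+1)\bigr)^{(p+1)/3}
\qquad (i=0,1,2).
\]
They have the same equations in the chart $(1/t,\,1/u,\,w/(tu))$ at
$(\infty,\infty)$. We use the same names for their strict transforms.
These are sections of the projection to the $t$-line, so they are
smooth rational curves and $C_i^2=-2$.

Two of them can meet only above the three crossings
$t=u\in\{0,-1,\infty\}$. There $C_i$ lies in the first chart of
(\ref{eq:charts}), as the graph $w/a=\omega^ia^{(p-2)/3}$. Each
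crossing thus contributes $(p-2)/3$, and
\[
(C_i.C_j)=p-2\qquad(i\neq j).
\]
Consequently $C_0-C_1$ and $C_1-C_2$ span a lattice $M\cong A_2(-p)$.

\begin{Lemma}
$T_p=M$.
\end{Lemma}

\begin{proof}
The automorphism $\sigma:w\mapsto\omega w$ fixes the generators of $N$
and permutes the $C_i$ cyclically. Hence $\sigma$ preserves $T_p$, and
the differences $C_i-C_j$ are orthogonal to $N$. So $M\subset T_p$,
with finite index since $T_p$ has rank at most two.

The relation $1+\sigma+\sigma^2=0$ holds on $M$, hence on $T_p$. This
makes $T_p$ a free $\Z[\omega]$-module of rank one. Choose a generator
$e$ and write $C_0-C_1=\alpha e$. Then $-2p=\alpha\bar\alpha\,(e.e)$.
Since $(e.e)$ is even, $\alpha\bar\alpha$ divides $p$. The inert prime
$p$ is not a norm, so $\alpha$ is a unit and $T_p=M$.
\end{proof}

Finally, $\Frob_p$ fixes $C_0$ and interchanges $C_1$ and $C_2$. It has
eigenvalue $1$ on $2C_0-C_1-C_2$ and eigenvalue $-1$ on $C_1-C_2$. The
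proof of Proposition \ref{p:conj} is complete.

\end{document}
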